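\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\h}{\hslash}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\abs}[1]{\lvert#1\rvert}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Zeta functions and rigidity of Heisenberg cycles for transitive flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
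Butler, Emerson and Schulz attach to an orbit of a flow a spectral triple with zeta functions $\Tr(aH^{-s})$, where $H$ is the harmonic oscillator. They continue these meromorphically for periodic and Diophantine linear flows, and ask about other flows. For every minimal flow and every element $a$ of the crossed-product C*-algebra we find the exact half-plane of continuation. Its edge is given by the decay rate of Gaussian ergodic averages, and is a natural boundary for a generic orbit. In particular the Diophantine hypotheses are necessary. A transitive smooth flow with generator $X$ has the meromorphic extension property if and only if $X^nu=f-\int f\,d\mu$ has a continuous solution for all smooth $f$ and all $n$. Such a flow is smoothly conjugate to a Diophantine linear flow if its transverse derivative grows subpolynomially, or if the cohomological equation can be solved with a bounded loss of derivatives. The last statement is the tame case of Katok's conjecture on cohomology-free flows, in every dimension.
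\end{abstract}

\maketitle

\section{Introduction}

The rotation algebra $A_\h=C(\T)\rtimes_\h\Z$ acts on $L^2(\R)$: periodic functions act by multiplication, and the generator of $\Z$ acts by translation by $\h$. Together with the operators $x\pm d/dx$, this representation gives a spectral triple, which goes back to Connes \cite{Connes} and was studied by Lesch and Moscovici \cite{LM}. Butler, Emerson and Schulz \cite{BES} observed that the circle may be replaced by any smooth flow $\alpha$ on a compact manifold $M$. Restricting functions to the orbit of a point $p$ represents $C(M)\rtimes\Lambda$ on $L^2(\R)$, for any subgroup $\Lambda\subset\R$, and the same operators give a spectral triple, the \emph{Heisenberg cycle}. Its zeta functions are
\[ \zeta_p(a,s)=\Tr\bigl(\pi_p(a)H^{-s}\bigr),\qquad H=-\frac{d^2}{dx^2}+x^2,\qquad \re s>1. \]

The Local Index Formula \cite{CM} calls for their meromorphic continuation. This is obtained in \cite{BES} for all elements of the C*-algebra $A_\h$, and for smooth elements of $A_\h\otimes A_{1/\h}$ when $\h$ is Diophantine. More generally it is obtained when $\Lambda$ is Diophantine and the cohomological equation $Xu=f-\mu(f)$ is smoothly solvable, where $X$ generates the flow and $\mu$ is an invariant measure. The authors ask whether more general flows have the meromorphic extension property.

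In this article we give necessary and sufficient conditions. Write
\[ E_Tf(p)=\frac1{\sqrt{\pi T}}\int_\R f(\alpha_xp)\,e^{-x^2/T}\,dx, \]
and let $\beta(f)$ be the supremum of the $\beta$ for which $\norm{E_Tf-\mu(f)}_\infty=O(T^{-\beta})$. We show that $\zeta_p(f,s)$ always continues to the half-plane
\[ \re s>1-\beta(f), \]
and that, if the flow is minimal, the edge of this half-plane is a natural boundary for generic $p$. The same holds for every element of the C*-algebra $C(M)\rtimes\Lambda$ (Theorem \ref{thm:boundary}). No smoothness or arithmetic hypothesis is made, and nothing is assumed about the poles or the growth of a possible continuation.

For linear flows the answer is explicit. If $\kappa$ is the Diophantine exponent, the optimal half-plane for elements of class $C^r$ is $\re s>1-r/(2\kappa)$. If $\h$ is a Liouville number, there is a smooth element of $A_\h\otimes A_{1/\h}$ whose zeta function cannot be continued across any point of $\re s=1$. So the Diophantine hypothesis of \cite{BES} is necessary. For a different spectral triple over noncommutative tori, a heuristic argument for such a necessity appears in \cite{EILS}. The closest other results known to us are the continuation of Dirichlet series along Diophantine rotations by Knill and Lesieutre \cite{KL}, the fast convergence of weighted averages along such rotations \cite{DY,DM}, and the natural boundaries for ergodic power series of Breuer and Simon \cite{BS}.

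We then turn to the question about general flows. A transitive smooth flow has the meromorphic extension property exactly when all the equations
\[ X^nu=f-\mu(f),\qquad f\in C^\infty(M),\quad n\ge1, \]
have continuous solutions, and it is then minimal (Theorem \ref{thm:mep}). If $\norm{D\alpha_t}$ grows at most polynomially, this holds exactly when the flow is \emph{cohomology-free}, that is, when $Xu=f-\mu(f)$ has a smooth solution for every smooth $f$. Among homogeneous flows on compact quotients by lattices only the Diophantine linear flows qualify. Horocycle flows and non-toral nilflows do not.

Katok conjectured that every cohomology-free flow is smoothly conjugate to a Diophantine linear flow on a torus \cite{Katok}. An equivalent conjecture is due to Greenfield and Wallach \cite{GW}. It is known in dimension at most three \cite{GW,Forni,Kocsard,Matsumoto}, when the first Betti number equals the dimension \cite{HH}, and for homogeneous flows \cite{FFH}. We prove it in all dimensions under the assumption that the solution is tame:
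\[ \norm{u}_{C^k}\le C_k\norm{f}_{C^{k+m}}\quad\text{for some fixed $m$ and all $k$.} \]
Even a loss of $o(k)$ derivatives is allowed (Theorem \ref{thm:rigid}). As far as we know this case was open. It shows that solving the cohomological equation with a fixed loss of regularity, which is how the Kronecker flow is treated in \cite{BES}, is possible for no flows other than the Diophantine linear ones.

One would like to know that \emph{every} transitive flow with the meromorphic extension property is a Diophantine linear flow. We do not prove this. It would imply Katok's conjecture in full.

\section{Spectral cycles and Gaussian averages}

Let $\alpha$ be a continuous flow on a compact metric space $M$, with an invariant probability measure $\mu$. Let $\Lambda\subset\R$ be a countable subgroup with the discrete topology, and put $B=C(M)\rtimes\Lambda$. The trace $\tau$ on $B$ is given by $\tau(\sum f_\gamma U_\gamma)=\mu(f_0)$. Throughout, $C$ and $c$ denote positive constants which may change from line to line.

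Put $\Omega=M\times\widehat\Lambda$. Each $\omega=(p,\chi)\in\Omega$ defines a representation of $B$ on $L^2(\R)$,
\[ \bigl(\pi_\omega(fU_\gamma)\xi\bigr)(x)=\chi(\gamma)f(\alpha_xp)\,\xi(x-\gamma), \]
and zeta functions $\zeta_\omega(a,s)=\Tr(\pi_\omega(a)H^{-s})$. The representations of \cite{BES} are those with $\chi=1$, for which we write $\pi_p$ and $\zeta_p$. The others differ from them by dual automorphisms of $B$. The eigenvalues of $H$ are the positive odd integers, so
\[ \zeta_0(s):=\Tr(H^{-s})=(1-2^{-s})\zeta(s) \]
is meromorphic on $\C$. Its only pole is a simple one at $s=1$, with residue $\frac12$.

The group $\R^2$ acts on $\Omega$ by $(x,y)\cdot(p,\chi)=(\alpha_xp,e_y\chi)$, where $e_y(\gamma)=e^{iy\gamma}$. The $e_y$ are dense in $\widehat\Lambda$, so this action is minimal if $\alpha$ is. The operators
\[ P_Tb(\omega)=\frac1{\pi T}\int_{\R^2}b(v\cdot\omega)\,e^{-\abs v^2/T}\,dv \]
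form a contraction semigroup on $C(\Omega)$. Differentiating the Gaussian gives
\begin{equation}\label{eq:heat}
\norm{\partial_T^jP_T}\le C_jT^{-j},\qquad \norm{\partial_v^\nu P_T}\le C_\nu T^{-\abs\nu/2},
\end{equation}
where $\partial_v$ denotes differentiation along the action.

Let $\psi_0=\pi^{-1/4}e^{-x^2/2}$. For $a\in B$ and $T\ge1$ define
\[ \hat a(\omega)=\langle\pi_\omega(a)\psi_0,\psi_0\rangle,\qquad E_Ta=P_{T-1}\hat a. \]

\begin{lemma}\label{lem:mehler}
The function $\hat a$ is continuous, $\norm{\hat a}_\infty\le\norm a$, and the mean of $\hat a$ for the product of $\mu$ and Haar measure is $\tau(a)$. Moreover
\begin{gather}
E_T(fU_\gamma)(p,\chi)=\frac{\chi(\gamma)e^{-\gamma^2T/4}}{\sqrt{\pi T}}\int_\R f(\alpha_{x+\gamma/2}p)\,e^{-x^2/T}dx, \label{eq:monomial}\\
\Tr\bigl(\pi_\omega(a)e^{-tH}\bigr)=\frac{E_{\coth t}\,a(\omega)}{2\sinh t}. \label{eq:trace}
\end{gather}
\end{lemma}

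\begin{proof}
The norm bound is clear, so by density we may take $a=fU_\gamma$. Completing a square gives \eqref{eq:monomial} for $T=1$, and applying $P_{T-1}$ gives it in general. Continuity and the value of the mean follow. By Mehler's formula \cite{BGV}, the kernel of $e^{-tH}$ is
\[ k_t(x,y)=(2\pi\sinh2t)^{-1/2}\exp\Bigl(-\tfrac14(x+y)^2\tanh t-\tfrac14(x-y)^2\coth t\Bigr). \]
The trace is $\chi(\gamma)\int f(\alpha_xp)k_t(x-\gamma,x)\,dx$. Comparing this with \eqref{eq:monomial} at $T=\coth t$ gives \eqref{eq:trace}.
\end{proof}

The use of Mehler's formula here follows \cite{BES}. For $f\in C(M)$, formula \eqref{eq:monomial} is the average $E_Tf$ of the Introduction, which makes sense for all $T>0$.

\begin{definition}
The \emph{deviation exponent} of $a\in B$ is
\[ \beta(a)=\sup\bigl\{\beta\ge0 : \norm{E_Ta-\tau(a)}_\infty=O(T^{-\beta})\text{ as }T\to\infty\bigr\}\in[0,\infty]. \]
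\end{definition}

The integral
\[ Z_a(\omega,s)=\int_1^\infty T^{-s}\bigl(E_Ta(\omega)-\tau(a)\bigr)\,dT \]
converges in $C(\Omega)$, and is holomorphic, for $\re s>1-\beta(a)$.

\begin{lemma}\label{lem:mellin}
There are polynomials $c_j$, with $c_0=1$, such that for every $n\ge1$ the function
\[ 2\Gamma(s)\bigl(\zeta_\omega(a,s)-\tau(a)\zeta_0(s)\bigr)-\sum_{j<n}c_j(s)Z_a(\omega,s+2j) \]
extends holomorphically to $\re s>1-\beta(a)-2n$. In particular $\zeta_\omega(a,\cdot)$ extends meromorphically to $\C$ if and only if $Z_a(\omega,\cdot)$ does.
\end{lemma}

\begin{proof}
Take the Mellin transform of \eqref{eq:trace} and substitute $T=\coth t$. The first term becomes
\[ \int_1^\infty\Bigl(\artanh\frac1T\Bigr)^{s-1}(T^2-1)^{-1/2}\bigl(E_Ta(\omega)-\tau(a)\bigr)\,dT. \]
The integral over $[1,2]$ is entire. For $T\ge2$ the kernel equals $T^{-s}\bigl(\sum_{j<n}c_j(s)T^{-2j}+O(T^{-2n})\bigr)$, locally uniformly in $s$. This gives the first statement. The second follows by continuing across one strip of width $2$ at a time.
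\end{proof}

\section{Zeta functions and natural boundaries}

We call a vertical line a \emph{natural boundary} for a function meromorphic to its right if the function has no meromorphic continuation to a neighbourhood of any point of the line.

\begin{theorem}\label{thm:boundary}
Let $a\in C(M)\rtimes\Lambda$.
\begin{itemize}
\item[a)] For every $\omega\in\Omega$, the function $\zeta_\omega(a,s)-\tau(a)\zeta_0(s)$ extends holomorphically to $\re s>1-\beta(a)$.
\item[b)] If $\alpha$ is minimal and $\beta(a)<\infty$, then the line $\re s=1-\beta(a)$ is a natural boundary for $\zeta_\omega(a,\cdot)$, for all $\omega$ in a dense $G_\delta$ subset of $\Omega$.
\end{itemize}
\end{theorem}

\begin{remark}
Some exceptional $\omega$ must be allowed in b). For a linear flow on a torus and an odd function $f$, the zeta function at the origin vanishes identically, whatever the value of $\beta(f)$.
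\end{remark}

We first apply the theorem to linear flows. For $\theta\in\R^d$ with rationally independent entries, put
\[ \kappa(\theta)=\inf\bigl\{\kappa\ge0:\ \inf_{k\in\Z^d\setminus0}\abs k^\kappa\abs{k\cdot\theta}>0\bigr\}. \]
This is $0$ if $d=1$, and at least $d-1$ by Dirichlet's theorem. One calls $\theta$ \emph{Diophantine} if $\kappa(\theta)<\infty$. If $\Lambda$ is finitely generated with basis $\lambda\in\R^e$, put $\kappa(\Lambda)=\kappa(\lambda)$. For the trivial group put $\kappa(\Lambda)=0$.

Let $\alpha_t(p)=p+t\theta$ on $M=\T^d$, with $\Lambda$ finitely generated. Then $\Omega$ is a torus, which acts on $B$ by translations and dual automorphisms. Let $B^r$ be the algebra of $C^r$ vectors for this action, $r=0,1,\dots,\infty$.

\begin{corollary}\label{cor:linear}
Let $\kappa=\max(\kappa(\theta),\kappa(\Lambda))$ and $p\in\T^d$.
\begin{itemize}
\item[a)] If $\kappa=0$, then $\zeta_p(a,\cdot)$ extends meromorphically to $\C$ for all $a\in B$.
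\item[b)] If $0<\kappa<\infty$ and $a\in B^r$, then $\zeta_p(a,\cdot)$ extends meromorphically to $\re s>1-r/(2\kappa)$. For each finite $r$ there is $a\in B^r$ for which the edge of this half-plane is a natural boundary.
\item[c)] If $\kappa=\infty$, there is $a\in B^\infty$ for which $\re s=1$ is a natural boundary.
\end{itemize}
The examples can be taken in $C(\T^d)$ if $\kappa=\kappa(\theta)$, and in $C^*(\Lambda)$ if $\kappa=\kappa(\Lambda)$.
\end{corollary}

\begin{proof}
If $a\in B^r$ then $\hat a\in C^r(\Omega)$. The character $\epsilon_n$ of $\Omega$ with index $n=(k,l)\in\Z^d\times\Z^e$ satisfies
\[ P_T\epsilon_n=e^{-T\nu_n^2}\epsilon_n,\qquad \nu_n^2=\pi^2(k\cdot\theta)^2+\tfrac14(l\cdot\lambda)^2. \]
If $\kappa=0$ then $d,e\le1$ and $\nu_n\ge c\abs n$. So $E_Ta-\tau(a)$ decays exponentially, which gives a).

Next let $\kappa<\kappa'<\kappa''<\infty$ and $r<\infty$. Then $\nu_n\ge c\abs n^{-\kappa'}$ for $n\ne0$. By Jackson's theorem, $\hat a$ is within $CK^{-r}$ of a trigonometric polynomial of degree at most $K$ with the same mean. Hence
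\[ \norm{P_T\hat a-\tau(a)}_\infty\le CK^{-r}+CK^{d+e}\exp(-cTK^{-2\kappa'}). \]
Taking $K=T^{1/(2\kappa'')}$ and letting $\kappa''\to\kappa$ gives $\beta(a)\ge r/(2\kappa)$.

For the examples choose distinct indices $n_j$, all of the form $(k,0)$ or all of the form $(0,l)$, with $\abs{n_j}\ge2^j$ and $\log\nu_{n_j}/\log\abs{n_j}\to-\kappa$. If $\kappa=\infty$, arrange that $\nu_{n_j}\le\abs{n_j}^{-j^2}$. Let $w_j\in B$ be the corresponding unitary, $e^{2\pi ik\cdot x}$ or $U_{l\cdot\lambda}$, and put
\[ a=\sum_jj^{-2}\abs{n_j}^{-r_j}w_j, \]
with $r_j=r$ in case b) and $r_j=j$ in case c). Then $a$ has the required regularity and $\tau(a)=0$. At $T=\nu_{n_j}^{-2}$ one Fourier coefficient of $E_Ta$ equals $e^{-1}j^{-2}\abs{n_j}^{-r_j}$. So $\beta(a)=r/(2\kappa)$ in case b), and $\beta(a)=0$ in case c). Theorem \ref{thm:boundary} gives a natural boundary at some $\omega$. Replacing $a$ by a translate moves $\omega$ to $(p,1)$.
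\end{proof}

\begin{remark}
Part a) contains the result of \cite{BES} for the C*-algebra $A_\h$. The case $r=0$ of b), together with c), shows that it fails for all the other pairs $(\theta,\Lambda)$.

The algebra $A_\h\otimes A_{1/\h}$ corresponds to $\theta=(1,1/\h)$ and $\Lambda=\Z+\h\Z$, and $\kappa+1$ is then the irrationality exponent of $\h$. So its smooth subalgebra has the meromorphic extension property if and only if $\h$ is not a Liouville number. Smoothness must be required in all directions, since the example in $C(\T^2)$ with $r=0$ is infinitely differentiable along the flow.
\end{remark}

The proof of Theorem \ref{thm:boundary} rests on two lemmas. In both, $\alpha$ is minimal, $\beta=\beta(a)$ is finite, and $\DD$ is an open disc centred on the line $\re s=1-\beta$. We fix an integer $k\ge1$ with $\overline\DD\subset\{\re s>1-k\}$, and write $Z=Z_a$ and $\Phi(T)=E_Ta-\tau(a)$. Note that $P_S\Phi(T)=\Phi(S+T)$.

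\begin{lemma}\label{lem:spread}
Suppose that $Z(\omega,\cdot)$ extends holomorphically to $\DD$, with a common bound, for all $\omega$ in a non-empty open set $V$. Then $Z$ extends to a holomorphic function $\DD\to C(\Omega)$.
\end{lemma}

\begin{proof}
Let $\omega_0\in\Omega$. By minimality there are an open ball $O\subset\R^2$ and a neighbourhood $V_0$ of $\omega_0$ with $O\cdot V_0\subset V$. Evaluations at points of $O$ span the dual of the space of polynomials of degree less than $2k$. So there are finitely many $v_i\in O$ and $b_i\in\R$ with $q(0)=\sum b_iq(v_i)$ for all such polynomials $q$. Taylor's formula and \eqref{eq:heat} give
\[ \Phi(T)(\omega)-\sum_ib_i\Phi(T)(v_i\cdot\omega)=O(T^{-k}), \]
uniformly in $\omega$. Hence $Z(\omega,s)-\sum b_iZ(v_i\cdot\omega,s)$ is holomorphic and uniformly bounded on $\DD$. So the hypothesis holds on $V_0$, and by compactness on all of $\Omega$. By Vitali's theorem the extension is continuous in $\omega$. By Cauchy's formula it is holomorphic with values in $C(\Omega)$.
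\end{proof}

The value $Z(\cdot,s)$ is essentially a complex power of the generator of $P_T$, applied to $\hat a-\tau(a)$. The next lemma inverts this power, in the manner of Balakrishnan \cite{Bal}.

\begin{lemma}\label{lem:landau}
Suppose that $Z$ extends to a holomorphic function $\DD\to C(\Omega)$. If $s\in\DD$ and $\re s<1$, then $\norm{\Phi(T)}_\infty=O(T^{\re s-1})$.
\end{lemma}

\begin{proof}
Put $j=k+1$ and
\[ W=P_1Z(\cdot,s)+\int_0^1u^{-s}\Phi(1+u)\,du\in C(\Omega). \]
By \eqref{eq:heat}, $\norm{\Phi^{(j)}(1+T)}_\infty\le CT^{-j}$. For $T>0$ the identity
\[ \partial_T^jP_{1+T}Z(\cdot,z)=\int_1^\infty u^{-z}\Phi^{(j)}(1+T+u)\,du \]
holds when $\re z>1-\beta$, and both sides are holomorphic in $z\in\DD$. Therefore
\[ \partial_T^jP_TW=\int_0^\infty u^{-s}\Phi^{(j)}(1+T+u)\,du. \]
Replace $T$ by $T+v$, multiply by $v^{j+s-3}$, and integrate over $v>0$. Since $\re(j+s-2)>0$ and $\re(1-s)>0$, the double integral converges absolutely, and
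\begin{align*}
\int_0^\infty v^{j+s-3}\,\partial_T^jP_{T+v}W\,dv
&=\frac{\Gamma(j+s-2)\Gamma(1-s)}{(j-2)!}\int_0^\infty w^{j-2}\Phi^{(j)}(1+T+w)\,dw\\
&=(-1)^{j-1}\Gamma(j+s-2)\Gamma(1-s)\,\Phi'(1+T).
\end{align*}
The constant is not zero. By \eqref{eq:heat} the left side has norm at most
\[ C\norm W_\infty\int_0^\infty v^{j+\re s-3}(T+v)^{-j}dv=CT^{\re s-2}. \]
So $\Phi(T)$ converges uniformly as $T\to\infty$, with error $O(T^{\re s-1})$. The limit is $\R^2$-invariant by \eqref{eq:heat}, hence constant by minimality. It has mean zero, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Part a) is Lemma \ref{lem:mellin} with $n=1$. By the same lemma, it suffices to prove b) for $Z$.

Let $\DD$ range over the discs with rational radius and centre $1-\beta+iq$, $q$ rational. Let $F(\DD,N)$ be the set of $\omega$ for which $Z(\omega,\cdot)$ extends holomorphically to $\DD$ with bound $N$. It is closed, by Montel's theorem. Poles are isolated, so if the line is not a natural boundary at $\omega$, then $\omega$ lies in one of the countably many sets $F(\DD,N)$, $N\in\mathbb N$.

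Suppose one of these sets has an interior point. Choose $s\in\DD$ with $\re s<1-\beta$. Lemmas \ref{lem:spread} and \ref{lem:landau} give $\beta(a)\ge1-\re s>\beta$, which is absurd. Baire's theorem finishes the proof.
\end{proof}

\section{Flows with the meromorphic extension property}

From now on $\alpha$ is a smooth flow with generator $X$ on a closed connected manifold $M$ of dimension $d\ge1$. It is \emph{transitive} if some orbit accumulates at every point of $M$ as $t\to+\infty$. The points with this property then form a dense $G_\delta$ set. Every flow that is ergodic for a measure of full support is transitive. Call $p$ \emph{regular} if $\zeta_p(f,\cdot)$ extends meromorphically to $\C$ for every $f\in C^\infty(M)$, with no restriction on the poles.

\begin{theorem}\label{thm:mep}
For a transitive smooth flow the following are equivalent.
\begin{itemize}
\item[a)] The set of regular points is not meagre.
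\item[b)] $\zeta_p(f,s)-\mu(f)\zeta_0(s)$ is entire for all $p\in M$ and $f\in C^\infty(M)$.
\item[c)] $\beta(f)=\infty$ for all $f\in C^\infty(M)$.
\item[d)] For all $f\in C^\infty(M)$ and $n\ge1$ there is $u\in C(M)$ with $X^nu=f-\mu(f)$ along every orbit.
\end{itemize}
If they hold, the flow is minimal and uniquely ergodic.
\end{theorem}

We then say that $\alpha$ has the \emph{meromorphic extension property}. The implication from d) to b) is essentially in \cite{BES}. We give the consequences of the theorem before its proof.

\begin{corollary}
Let $\alpha$ be transitive and $\Lambda$ finitely generated, with word length $\abs{\cdot}_\Lambda$. Let $\mathcal B$ consist of the sums $\sum f_\gamma U_\gamma$ with $\sum\abs\gamma_\Lambda^n\norm{f_\gamma}_{C^n}<\infty$ for all $n$ and $f_0$ smooth. Then $\zeta_p(a,\cdot)$ extends meromorphically to $\C$ for all $a\in\mathcal B$ and $p\in M$ if and only if $\alpha$ has the meromorphic extension property and $\kappa(\Lambda)<\infty$.
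\end{corollary}

\begin{proof}
By \eqref{eq:monomial},
\[ \norm{E_Ta-\tau(a)}_\infty\le\norm{E_Tf_0-\mu(f_0)}_\infty+\sum_{\gamma\ne0}e^{-\gamma^2T/4}\norm{f_\gamma}_\infty. \]
If $\kappa(\Lambda)<\kappa'<\infty$, then $e^{-\gamma^2T/4}\le C_nT^{-n}\abs\gamma_\Lambda^{2n\kappa'}$ for every $n$. So the two conditions give $\beta(a)=\infty$. Conversely, the first condition is necessary because $C^\infty(M)\subset\mathcal B$. The second is necessary by Corollary \ref{cor:linear} c), because $\pi_p$ restricted to $C^*(\Lambda)$ does not depend on the flow.
\end{proof}

We need a standard bound on higher derivatives. Derivatives of maps are covariant derivatives for a fixed Riemannian metric.

\begin{lemma}\label{lem:higher}
Suppose $R\ge L\ge1$ and $\norm{D\alpha_t}\le R$ for $\abs t\le L$. Then $\norm{D^k\alpha_t}\le C_kR^{3k-2}$ for $\abs t\le L$ and $k\ge1$, with $C_k$ independent of $R$ and $L$.
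\end{lemma}

\begin{proof}
For $k\ge2$, $D^k\alpha_t$ vanishes at $t=0$ and solves the linearized equation along each orbit, with a source term. The source is a sum of bounded multilinear expressions, each in at least two lower derivatives whose orders add up to $k$. By induction it is $O(R^{3k-4})$. Duhamel's formula costs a factor $LR\le R^2$.
\end{proof}

\begin{corollary}\label{cor:poly}
Let $\alpha$ be transitive.
\begin{itemize}
\item[a)] If $\norm{D\alpha_t}$ grows at most polynomially, then $\alpha$ has the meromorphic extension property if and only if it is cohomology-free.
\item[b)] Suppose that $\alpha$ is a homogeneous flow on the quotient of a connected Lie group by a cocompact lattice, or that $M$ is an orientable $3$-manifold and $\norm{D\alpha_t}$ grows at most polynomially. Then $\alpha$ has the meromorphic extension property if and only if it is smoothly conjugate to a Diophantine linear flow.
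\end{itemize}
\end{corollary}

\begin{proof}
A cohomology-free flow satisfies Theorem \ref{thm:mep} d), by iteration. Conversely, assume the meromorphic extension property, and let $f$ be smooth with $\mu(f)=0$. By Lemma \ref{lem:higher}, $\norm{E_Tf}_{C^{2k}}$ grows at most polynomially in $T$, while $\norm{E_Tf}_{C^0}$ decays faster than any power. The interpolation inequality $\norm{\cdot}_{C^k}^2\le C\norm{\cdot}_{C^0}\norm{\cdot}_{C^{2k}}$ shows that $\norm{E_Tf}_{C^k}$ decays faster than any power, for every $k$. So $u=-\frac14\int_0^\infty XE_Tf\,dT$ is smooth. Since $4\partial_TE_T=X^2E_T$, we get $Xu=f$. This proves a).

In b), Diophantine linear flows have the property by Corollary \ref{cor:linear}. Conversely, a cohomology-free flow on a closed orientable $3$-manifold is smoothly conjugate to a Diophantine linear flow \cite{Forni,Kocsard,Matsumoto}; the proofs use \cite{Taubes}.

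In the homogeneous case $D\alpha_t$ is $\exp(t\,\mathrm{ad}X)$ in an invariant frame. If $\mathrm{ad}X$ has an eigenvalue off the imaginary axis, then the flow or its reverse uniformly expands an invariant foliation. Such a flow has infinitely many minimal sets \cite[Theorem 2.1]{FFH}, which Theorem \ref{thm:mep} excludes. So the growth is polynomial, the flow is cohomology-free, and its invariant distributions are the multiples of $\mu$. By \cite[Theorem 1.1]{FFH}, a homogeneous flow has infinitely many independent invariant distributions unless it is smoothly isomorphic to a linear flow on a torus. That linear flow is Diophantine by Corollary \ref{cor:linear} c).
\end{proof}

To prove Theorem \ref{thm:mep} we have to reach the minimal case.

\begin{lemma}\label{lem:minimal}
A transitive flow with a non-meagre set of regular points is minimal.
\end{lemma}

\begin{proof}
Consider pairs $(\mathcal U,\rho)$ of the following kind. The number $\rho\in(0,1)$ is rational, and $\mathcal U$ is a connected finite union of open discs with rational centres and radii, which contains the circles $\abs s=\rho$ and $\abs{s-1}=\rho$.

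Let $p$ be regular. By Lemma \ref{lem:mellin}, each $Z_f(p,\cdot)$ is meromorphic on $\C$, and so is bounded on some such $\mathcal U$. The set of $f\in C^\infty(M)$ with a given bound on a given $\mathcal U$ is convex, balanced, and closed by Vitali's theorem. By Baire's theorem there are $(\mathcal U,\rho)$ and an integer $N$ such that
\begin{equation}\label{eq:unif}
\abs{Z_f(p,s)}\le N\norm f_{C^N}\qquad(s\in\mathcal U,\ f\in C^\infty(M)).
\end{equation}
There are countably many choices. So for one of them, the regular transitive points satisfying \eqref{eq:unif} are dense in a non-empty open set $V$. Fix such a point $p\in V$. Note that $Z_{f\circ\alpha_t}(p,\cdot)=Z_f(\alpha_tp,\cdot)$. By Vitali's theorem again, this function is bounded on $\mathcal U$ by $N\norm f_{C^N}$ whenever $\alpha_tp\in V$.

Define two distributions on $M$ by integrals over $\abs s=\rho$:
\[ I(f)=\frac1{2\pi i}\oint Z_f(p,s)\frac{ds}s,\qquad J(f)=\frac1{2\pi i}\oint Z_f(p,s+1)\,ds. \]
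Integration by parts in $T$ gives $Z_{X^2f}(p,s)=4sZ_f(p,s+1)-4(E_1f(p)-\mu(f))$. Hence
\[ I(X^2f)=4\bigl(J(f)+\mu(f)-E_1f(p)\bigr),\qquad J(X^2f)=0. \]
So $t\mapsto J(f\circ\alpha_t)$ is affine. It is bounded on the unbounded set of return times to $V$, so it is constant. Put $c_f=J(f)+\mu(f)$. Then
\[ \frac d{dt}I(Xf\circ\alpha_t)=4\bigl(c_f-E_1f(\alpha_tp)\bigr), \]
and $I(Xf\circ\alpha_t)$ is bounded on the return times. The integrals of $f-E_1f$ over orbit segments are bounded by $C\norm f_\infty$. We conclude that
\begin{equation}\label{eq:returns}
\Bigl|\int_0^tf(\alpha_xp)\,dx-c_ft\Bigr|\le C_f\qquad\text{whenever }\alpha_tp\in V.
\end{equation}

Let $K\subset V$ be a closed ball, and let $f\ge0$ be non-zero and supported in $K$. The integral of $f$ over the forward orbit of $p$ diverges, so $c_f\ne0$. By \eqref{eq:returns}, the gaps between visits of this orbit to $K$ have length at most $2C_f/\abs{c_f}$. The orbit is dense and $K$ is closed, so every orbit meets $K$. Thus every orbit closure contains $V$. It therefore contains $p$, and equals $M$.
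\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mep}]
Assume a). The flow is minimal by Lemma \ref{lem:minimal}, so Theorem \ref{thm:boundary} b) with $\Lambda=0$ gives c). Theorem \ref{thm:boundary} a) shows that c) implies b), and b) clearly implies a).

Under d), $n$ integrations by parts give $\norm{E_Tf-\mu(f)}_\infty\le CT^{-n/2}\norm u_\infty$, so c) holds. Under c), put
\[ u=\frac{(-1)^n}{4^n(n-1)!}\int_0^\infty T^{n-1}\bigl(E_Tf-\mu(f)\bigr)\,dT. \]
Applying c) to the functions $X^jf$ shows that all $X^ju$ are continuous. From $X^{2n}E_T=4^n\partial_T^nE_T$ we get $X^{2n}u=f-\mu(f)$, which gives d). Finally, c) implies that every invariant probability measure agrees with $\mu$ on smooth functions.
\end{proof}

\section{Rigidity}

For a non-singular flow, let $S(L)$ be the largest norm of the map induced by $D\alpha_t$ on the normal bundle $TM/\R X$, for $\abs t\le L$. We say that the flow has \emph{subpolynomial transverse growth} if $S(L)=O(L^\ve)$ for every $\ve>0$.

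\begin{theorem}\label{thm:rigid}
For a transitive smooth flow on a closed connected manifold the following are equivalent.
\begin{itemize}
\item[a)] It is smoothly conjugate to a Diophantine linear flow on a torus.
\item[b)] It has the meromorphic extension property and subpolynomial transverse growth.
\item[c)] There are integers $m_k=o(k)$ and constants $C_k$ such that, for every $f\in C^\infty(M)$, the equation $Xu=f-\mu(f)$ has a smooth solution with $\norm u_{C^k}\le C_k\norm f_{C^{k+m_k}}$ for all $k$.
\end{itemize}
\end{theorem}

\begin{remark}
A cohomology-free flow preserves a smooth volume and is uniquely ergodic, hence minimal \cite[\S2]{Forni}. So the implication from c) to a), which is the tame case of Katok's conjecture, needs no transitivity assumption.
\end{remark}

Fourier series show that a) implies b) and c), with $m_k$ constant. Condition c) implies the meromorphic extension property. So in the rest of the section we assume that $\alpha$ has this property. Then $\alpha$ is minimal and $X$ has no zeros. The case $d=1$ is trivial, so let $d\ge2$.

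Fix a $1$-form $\eta$ with $\eta(X)=1$ and a metric $g$ on $TM/\R X\cong\ker\eta$. Give $M$ the Riemannian metric $g+\eta^2$. The Lie derivative $\mathcal L_X\eta=i_Xd\eta$ vanishes on $X$, and integrating it along orbits gives
\begin{equation}\label{eq:shear}
\norm{D\alpha_t}\le CLS(L)\qquad(\abs t\le L,\ L\ge1).
\end{equation}

\begin{lemma}\label{lem:dense}
The Jacobians of the maps $\alpha_t$ are uniformly bounded above and below, and $\mu$ has a continuous positive density. There is $A>0$ such that every orbit segment of length $C\rho^{-A}$ is $\rho$-dense in $M$, for $0<\rho\le1$.
\end{lemma}

\begin{proof}
Write $\operatorname{div}X=Xu+b$ with $u$ continuous and $b$ constant. The Jacobian of $\alpha_t$ is $\exp(bt+u\circ\alpha_t-u)$. The total volume is constant, so $b=0$. Hence $e^{-u}\mathrm{vol}$ is invariant, and so is proportional to $\mu$.

By minimality, the continuous solution of $Xu=f-\mu(f)$ with $\mu(u)=0$ is unique. The closed graph theorem gives $\norm u_\infty\le C\norm f_{C^r}$ for some $r$. In any ball of radius $\rho$ there is a bump function $f$ with $\mu(f)\ge c\rho^d$ and $\norm f_{C^k}\le C_k\rho^{-k}$. If an orbit segment of length $t$ misses the ball, then $t\mu(f)\le2\norm u_\infty$. So $t\le C\rho^{-r-d}$.
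\end{proof}

The next step replaces the periodic cycle functionals of Katok and Kononenko \cite{KK} by high-order mixed differences, taken in two directions which contract for only a finite time.

\begin{lemma}\label{lem:tame}
Condition c) implies subpolynomial transverse growth.
\end{lemma}

\begin{proof}
We may assume that $m_k\ge0$ is non-decreasing. We first exclude very close returns. Since $d\ge2$, an orbit segment from $q$ to $\alpha_tq$ misses some ball of radius $c/(1+\abs t)$. For a bump function $f$ in that ball,
\[ \abs t\,\mu(f)=\abs{u(\alpha_tq)-u(q)}\le C\norm f_{C^{1+m_1}}\dist(\alpha_tq,q). \]
With $A'=d+1+m_1$, this gives
\begin{equation}\label{eq:noreturn}
\dist(\alpha_tq,q)\ge c\abs t(1+\abs t)^{-A'}\qquad(q\in M,\ t\in\R).
\end{equation}

Suppose that $S=S(L)\ge L^\ve$ for some $\ve\in(0,1]$ and arbitrarily large $L$. Put $R=S^{3/\ve}$ and $\delta=\ve/(6d)$. For large $L$, \eqref{eq:shear} shows that Lemma \ref{lem:higher} applies with these $R$ and $L$. Fix $b>\max(8,A')$, and then an integer $j$ with
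\begin{equation}\label{eq:j}
\delta j>b(m_j+1).
\end{equation}
The constants below may depend on $j$, but not on $L$.

\smallskip
\emph{Two contracting directions.} Reversing time if necessary, choose $q$ and $0<t_0\le L$ such that $D\alpha_{t_0}(q)$ has normal norm $S$. Choose $t_1\in(0,t_0)$ such that $D\alpha_{t_1}(q)$ has normal norm $S^{1/2}$. Put $p=\alpha_{t_1}q$, $t_-=-t_1$ and $t_+=t_0-t_1$. For large $L$ we have $\abs{t_\pm}\ge1$.

On the normal space at $p$, the map $D\alpha_{t_-}$ contracts some vector by the factor $S^{-1/2}$. The map $D\alpha_{t_+}$ has norm at least $S^{1/2}$ and bounded determinant, so it contracts some vector by a factor at most $CS^{-1/(2d)}$. Thus there are unit vectors $v_\pm\in\ker\eta_p$ with
\[ D\alpha_{t_\pm}v_\pm=a_\pm X+w_\pm,\qquad\abs{a_\pm}\le R,\qquad\abs{w_\pm}\le CR^{-\delta}. \]
Changing a sign, assume that $\langle v_+,v_-\rangle\ge0$. Put $h=R^{-b}$, and for $s=(s_+,s_-)\in[0,jh]^2$ define
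\[ v(s)=s_+v_++s_-v_-,\qquad z_\pm(s)=\alpha_{t_\pm-a_\pm s_\pm}\bigl(\exp_pv(s)\bigr). \]

By Lemma \ref{lem:higher} and the chain rule, the derivatives of $z_\pm$ of order $i$ are $O(R^{3i})$. Write $\partial_\pm$ for $\partial/\partial s_\pm$. Since $\partial_\pm z_\pm(0)=w_\pm$, we get $\abs{\partial_\pm z_\pm}\le CR^{-\delta}+CR^6h\le CR^{-\delta}$. For $i\ge2$ we have $h^{i-1}R^{3i}\le R^{-i}$, because $b>8$. Hence
\begin{equation}\label{eq:curves}
h^{i-1}\abs{\partial_\pm^iz_\pm}\le CR^{-\delta i}\qquad(1\le i\le j).
\end{equation}

\smallskip
\emph{A test function.} Fix a smooth $\varphi\ge0$, supported in $(-\frac12,\frac12)$ and equal to $1$ near $0$. In the flow box $(x,v)\mapsto\alpha_x\exp_pv$, $v\in\ker\eta_p$, put $f=\varphi(x/h)\varphi(\abs v/h)$. Extend $f$ by zero, and let $u$ be the solution given by c). Then $\norm u_{C^l}\le Ch^{-l-m_j}$ for $l\le j$. By Fa\`a di Bruno's formula, $\partial_\pm^j(u\circ z_\pm)$ is a sum of terms $D^lu(\partial_\pm^{i_1}z_\pm,\dots,\partial_\pm^{i_l}z_\pm)$ with $i_1+\dots+i_l=j$. So \eqref{eq:curves} gives
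\begin{equation}\label{eq:faa}
h^j\abs{\partial_\pm^j(u\circ z_\pm)}\le Ch^{-m_j}R^{-\delta j}.
\end{equation}

If $\alpha_x\exp_pv(s)$ lies in the support of $f$ and $\abs x\le L+1$, then \eqref{eq:noreturn} gives $\abs x\le ChL^{A'}$. This tends to $0$, as $b>A'$. So in this range of times the orbit meets the support only during its initial passage through the flow box. Integrating $Xu=f-\mu(f)$ gives
\[ u(z_+(s))-u(z_-(s))=h\,\varphi\bigl(\abs{v(s)}/h\bigr)\int\varphi\;-\;\mu(f)\bigl(t_+-t_--a_+s_++a_-s_-\bigr). \]

Apply $\Delta_+^j\Delta_-^j$ at $s=0$, where $\Delta_\pm$ is the forward difference of step $h$ in $s_\pm$. The affine term disappears. At every grid point other than $0$ we have $\abs{v(s)}\ge h$, since $\langle v_+,v_-\rangle\ge0$. So the right side has modulus $h\int\varphi$. On the left, bound $\Delta_\pm^j(u\circ z_\pm)$ by \eqref{eq:faa}. The remaining $j$ differences cost a factor $2^j$. Therefore $h\le Ch^{-m_j}R^{-\delta j}$, that is,
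\[ R^{\delta j-b(m_j+1)}\le C. \]
As $R\to\infty$, this contradicts \eqref{eq:j}.
\end{proof}

Subpolynomial transverse growth still allows neighbouring orbits to drift apart in the direction of the flow. We deal with this by collapsing the metric along the orbits. The result is a quantitative relative of Carri\`ere's theorem on Riemannian flows \cite{Carriere}.

\begin{lemma}\label{lem:betti}
If $\alpha$ has subpolynomial transverse growth, then some continuous map from $M$ to the circle is not null-homotopic.
\end{lemma}

\begin{proof}
For large $L$ and $0<\sigma\le1$ put
\[ g_L=\frac1{2L}\int_\R e^{-\abs t/L}\alpha_t^*g\,dt,\qquad g_{L,\sigma}=g_L+\sigma^2\eta^2. \]
For every $\ve>0$ we have $C_\ve^{-1}L^{-\ve}g\le g_L\le C_\ve L^\ve g$. Also $\alpha_t^*g_L\le e^{\abs t/L}g_L$, and $\mathcal L_X\eta$ vanishes on $X$. It follows that
\begin{equation}\label{eq:killing}
\abs{\mathcal L_Xg_{L,\sigma}}\le(L^{-1}+C_\ve\sigma L^\ve)\,g_{L,\sigma}.
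\end{equation}

\smallskip
\emph{Choice of scale.} Let $\ell(\sigma)$ be the diameter of $M$ for $g_{L,\sigma}$, and put $\nu=1/(2A+2)$. Lemma \ref{lem:dense} with $\rho=\sigma^{2\nu}$ gives $\ell(\sigma)\le C_\ve L^\ve\sigma^{2\nu}$. Put $\sigma_0=L^{-\nu/2}$. For large $L$ we have $g_{L,\sigma_0}\ge\sigma_0^2(g+\eta^2)$, so $\ell(\sigma_0)\ge c\sigma_0$.

Choose $\sigma\in(0,\sigma_0]$ maximizing $\ell(\sigma)\sigma^{-\nu}$, and write $\ell=\ell(\sigma)$. Then $C_\ve L^\ve\sigma^\nu\ge\ell\sigma^{-\nu}\ge c\sigma_0$. So for large $L$,
\begin{equation}\label{eq:scale}
\sigma\ge L^{-1},\qquad\ell\le C_\ve L^{\ve-\nu^2},\qquad\ell(\vartheta\sigma)\le\vartheta^\nu\ell\quad(0<\vartheta\le1).
\end{equation}
Let $\dist_L$ be the distance of $g_{L,\sigma}$ divided by $\ell$, and let $\phi_t=\alpha_{t\ell/\sigma}$. These have the following properties.
\begin{itemize}
\item[(i)] $M$ has diameter $1$, and $\dist_L(\phi_tx,x)\le\abs t$.
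\item[(ii)] $\phi_t$ has Lipschitz constant at most $e^{\ve_L\abs t}$, where $\ve_L\to0$ as $L\to\infty$.
\item[(iii)] For every $r>0$ there is $T(r)$ such that, for all large $L$, every segment $\{\phi_ty:\abs t\le T(r)\}$ is $r$-dense.
\end{itemize}
Property (i) is clear. Property (ii) follows from \eqref{eq:killing} and \eqref{eq:scale}, with $\ve_L=\ell(1+C_\ve L^\ve)$ and $\ve<\nu^2/2$.

For (iii), fix $\vartheta$ and join $x$ to $y$ by a path $z(s)$ of $g_{L,\vartheta\sigma}$-length at most $\vartheta^\nu\ell$. Put $t(s)=\int_0^s\eta(z')$, so that $\abs{t(s)}\le\ell/(\vartheta\sigma)$. The path $\alpha_{-t(s)}z(s)$ has velocity $D\alpha_{-t(s)}(z'-\eta(z')X)$. The $g_{L,\sigma}$-norm of $z'-\eta(z')X$ is at most the $g_{L,\vartheta\sigma}$-norm of $z'$. By (ii), for large $L$ this gives $\dist_L(x,\phi_ty)\le2\vartheta^\nu$ for some $\abs t\le1/\vartheta$. This proves (iii).

\smallskip
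\emph{An approximate eigenfunction.} Fix $y\in M$. By (i), along some sequence $L\to\infty$ the functions $\dist_L(\phi_ty,y)$ converge locally uniformly to a function $\delta(t)$. By (ii), $\dist_L(\phi_ty,\phi_{t'}y)\to\delta(t-t')$ locally uniformly. So $\delta(t-t')$ is a continuous translation-invariant pseudometric on $\R$. By (iii) it is totally bounded, and by (i) and (iii) it is not zero. Its completion is therefore a non-trivial compact abelian group. A non-trivial character of this group gives $\lambda\ne0$ and $r>0$ such that
\[ \delta(t-t')\le4r\quad\Longrightarrow\quad\abs{e^{i\lambda t}-e^{i\lambda t'}}\le\tfrac1{10}. \]

Put $T=T(r/2)$, and take $L$ large in the sequence. For $x\in M$, let $\Psi(x)$ be the average of $e^{i\lambda t}$ over $[-T,T]$ with the weight $\max(0,r-\dist_L(x,\phi_ty))$. This weight is not identically zero, so $\Psi$ is a well-defined continuous function. If $\abs t\le T+1/\abs\lambda$ and $\dist_L(x,\phi_ty)\le2r$, then $\delta(t-t')\le4r$ for all $t'$ in the support of the weight. So $\abs{\Psi(x)-e^{i\lambda t}}\le\frac1{10}$.

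Given $x$, choose $\abs t\le T$ with $\dist_L(x,\phi_ty)\le r$. By (ii),
\[ \abs{\Psi(\phi_{t'}x)-e^{i\lambda(t+t')}}\le\tfrac1{10}\qquad(0\le t'\le1/\abs\lambda). \]
Thus $\Psi$ has no zeros. Over every orbit segment of $\phi$ of duration $1/\abs\lambda$, its argument changes by at least $\frac12$, always in the same direction. The argument is unbounded along orbits, so $\Psi/\abs\Psi$ is not null-homotopic.
\end{proof}

\begin{lemma}\label{lem:equi}
If $\norm{D\alpha_t}=O(\abs t^\ve)$ as $\abs t\to\infty$ for every $\ve>0$, then $\{\alpha_t\}$ is totally bounded in the uniform metric.
\end{lemma}

\begin{proof}
Let $\abs t$ be large and put $\rho=\abs t^{-1/(4A)}$. By Lemma \ref{lem:dense}, orbit segments of length $\abs t^{1/2}$ are $\rho$-dense. Fix $p$, and choose $t'\in[0,\abs t^{1/2}]$ with $\dist(\alpha_{t'}p,\alpha_tp)\le\rho$. Given $q$, choose $x\in[0,\abs t^{1/2}]$ with $\dist(\alpha_xp,q)\le\rho$. Then
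\begin{align*}
\dist(\alpha_tq,\alpha_{t'}q)&\le\dist(\alpha_tq,\alpha_t\alpha_xp)+\dist(\alpha_x\alpha_tp,\alpha_x\alpha_{t'}p)+\dist(\alpha_{t'}\alpha_xp,\alpha_{t'}q)\\
&\le C_\ve\abs t^\ve\rho\le\abs t^{-1/(8A)}.
\end{align*}
Repeat with $t'$ in place of $t$, until the time falls below a large number $T_0$. Every $\alpha_t$ is then within $\sum_{i\ge0}T_0^{-2^i/(8A)}$ of the compact set $\{\alpha_x:\abs x\le T_0\}$. This sum tends to $0$ as $T_0\to\infty$.
\end{proof}

The rate of density matters here. There are minimal diffeomorphisms with subpolynomial derivative growth which are not equicontinuous \cite[\S7]{CP}.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By Lemma \ref{lem:tame}, c) implies b). Assume b). By \eqref{eq:shear} and Corollary \ref{cor:poly}, the flow is cohomology-free. The two uses of this below are the arguments of F.\ and J.\ Rodriguez Hertz \cite{HH}.

By Lemma \ref{lem:betti} there is a smooth map $F\colon M\to\R/\Z$ which is not null-homotopic. Solve $Xu=XF-b$, with $u$ smooth and real and $b$ constant. If $b=0$, then $F-u$ is invariant, hence constant, which is impossible. So $b^{-1}d(F-u)$ is an invariant $1$-form with value $1$ on $X$. Its kernel is an invariant complement to $X$. Hence $\norm{D\alpha_t}\le CS(\abs t)$, and Lemma \ref{lem:equi} applies.

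The closure of $\{\alpha_t\}$ is therefore a compact connected abelian group of homeomorphisms. By minimality it acts transitively, and being abelian it acts freely. So it is homeomorphic to $M$. A compact connected abelian group which is a topological manifold is a torus \cite{Pontryagin}. We obtain a homeomorphism $\Theta\colon M\to\T^d$ and $\theta\in\R^d$ with $\Theta(\alpha_tp)=\Theta(p)+t\theta$.

Write each coordinate as $\Theta_j=F_j+w_j$, with $F_j\colon M\to\R/\Z$ smooth and $w_j\colon M\to\R$ continuous. Then $Xw_j=\theta_j-XF_j$ is smooth and has mean zero. This equation has a smooth solution, and continuous solutions differ by constants. So $\Theta$ is smooth. The set where $D\Theta$ is invertible is open and invariant, and it is non-empty by Sard's theorem. By minimality it is all of $M$, so $\Theta$ is a diffeomorphism. Finally, $\theta$ is Diophantine by Corollary \ref{cor:linear} c).
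\end{proof}

\begin{corollary}
A transitive smooth flow on a closed connected surface has the meromorphic extension property if and only if it is smoothly conjugate to a Diophantine linear flow on $\T^2$.
\end{corollary}

\begin{proof}
If the flow has the property, the normal bundle has rank one and the Jacobians are bounded, by Lemma \ref{lem:dense}. So $S(L)$ is bounded, and Theorem \ref{thm:rigid} applies. The converse is part of that theorem.
\end{proof}

Two steps separate these results from a classification of all transitive flows with the meromorphic extension property. We do not know whether the continuous solutions in Theorem \ref{thm:mep} must be smooth when $\norm{D\alpha_t}$ grows faster than every polynomial. Nor do we know whether a cohomology-free flow must satisfy the estimates of Theorem \ref{thm:rigid} c). By that theorem, the second question is equivalent to Katok's conjecture.

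\end{document}
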